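\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}^2}
\newcommand{\na}{\nabla}
\newcommand{\bx}{\bar x}

\title{A Short Proof of Global Existence and Decay of Strong Solutions to the 2D Density-Dependent Magnetohydrodynamic Equations with Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\"u, Xu and Zhong proved that the local strong solutions of the nonhomogeneous incompressible magnetohydrodynamic (MHD) equations on $\R$, with vacuum at infinity and data of any size, are global and decay algebraically. We give a short proof of their theorem. A single application of Gronwall's inequality leads from the energy identity to all the decay rates. The velocity is then bounded at positive times, so the flow preserves the spatial weights up to constants. Hardy spaces and $BMO$ are not used. The proof also gives the decay of the second derivatives of the magnetic field, and the decay constants involve the data only through the energy and the maximum of the density.
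\end{abstract}

Math Subject Classification: 35Q35; 76D03; 76W05.

\section{Introduction}

A viscous, resistive, incompressible conducting fluid of variable density in the plane obeys
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na p=\mu\Delta u+H\cdot\na H-\frac12\na|H|^2,\\
H_t-\nu\Delta H+u\cdot\na H-H\cdot\na u=0,\\
\dv u=\dv H=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the pressure $p$ and the magnetic field $H$. The viscosity $\mu$ and the resistivity $\nu$ are positive constants. We prescribe
\begin{equation}\label{ic}
(\rho,\rho u,H)|_{t=0}=(\rho_0,\rho_0u_0,H_0)\quad\text{on }\R,
\end{equation}
where $\rho_0$ has finite mass and may have compact support.

For $H=0$ these are the density-dependent Navier--Stokes equations. Their theory without vacuum is presented in \cite{AKM}. With vacuum, see Lions \cite{Lions} for weak solutions and Choe--Kim \cite{CK} for local strong solutions. L\"u--Shi--Zhong \cite{LSZ} obtained large global strong solutions on $\R$ with vacuum at infinity. Hao--Shao--Wei--Zhang \cite{HSWZ1,HSWZ2} treated densities that are only bounded, and Fan--L\"u--Wang \cite{FLW} proved exponential decay when the density has a finite second moment.

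For the MHD system, see Sermange--Temam \cite{ST} for constant density, Gerbeau--Le Bris \cite{GL} for weak solutions with variable density, and Huang--Wang \cite{HW} for strong solutions with vacuum in bounded planar domains. L\"u--Xu--Zhong solved \eqref{mhd}--\eqref{ic} locally in time in \cite{local} and globally in \cite{LXZ}. Their scheme of estimates was adapted to heat conducting fluids by Zhong \cite{Zhong} and to density-dependent viscosity by Wang \cite{Wang}. Our purpose is to prove the theorem of \cite{LXZ} by a shorter route.

We write $\int$ for the integral over $\R$ with respect to $x$, $\|\cdot\|_r$ for the norm of $L^r=L^r(\R)$, and
\[
B_r=\{|x|<r\},\qquad \bx=(e+|x|^2)^{1/2}\log^2(e+|x|^2),\qquad E_0=\|\sqrt{\rho_0}u_0\|_2^2+\|H_0\|_2^2 .
\]

\begin{definition}
A solution of \eqref{mhd} is called strong if every derivative appearing in the system is a locally integrable function and the equations hold almost everywhere.
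\end{definition}

As in \cite{LXZ}, we normalize the mass and fix $N_0>0$ so that
\begin{equation}\label{mass}
\int\rho_0=1,\qquad \int_{B_{N_0}}\rho_0\,dx\ge\frac12 .
\end{equation}

\begin{theorem}\label{main}
Let $a>1$ and $q>2$. Suppose that \eqref{mass} holds and that
\begin{equation}\label{data}
\begin{cases}
\rho_0\ge0,\quad \rho_0\bx^a\in L^1\cap H^1\cap W^{1,q},\quad \dv u_0=\dv H_0=0,\\
\sqrt{\rho_0}u_0,\ \na u_0,\ H_0\bx^{a/2},\ \na H_0\in L^2 .
\end{cases}
\end{equation}
Then \eqref{mhd}--\eqref{ic} has a unique global strong solution such that, for every $0<T<\infty$,
\begin{equation}\label{class}
\begin{cases}
0\le\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\quad \rho\bx^a\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
\sqrt\rho u,\ \na u,\ \bx^{-1}u,\ \sqrt t\sqrt\rho u_t,\ \sqrt t\na p,\ \sqrt t\na^2u\in L^\infty(0,T;L^2),\\
H,\ H\bx^{a/2},\ \na H,\ \sqrt tH_t,\ \sqrt t\na^2H\in L^\infty(0,T;L^2),\\
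\na u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\quad \sqrt t\na u\in L^2(0,T;W^{1,q}),\\
\na p\in L^2(0,T;L^2)\cap L^{(q+1)/q}(0,T;L^q),\\
\na H\in L^2(0,T;H^1),\quad H_t,\ \bx^{a/2}\na H\in L^2(0,T;L^2),\\
\sqrt\rho u_t,\ \sqrt t\bx^{a/2}\na H,\ \sqrt t\na u_t,\ \sqrt t\na H_t,\ \sqrt t\bx^{-1}u_t\in L^2(0,T;L^2).
\end{cases}
\end{equation}
It satisfies
\begin{equation}\label{ball}
\inf_{0\le t\le T}\int_{B_{N_1}}\rho(x,t)\,dx\ge\frac14,\qquad N_1=N_0+4T\sqrt{E_0},
\end{equation}
and, for $t>0$,
\begin{equation}\label{decay}
\begin{cases}
\|\na u\|_2+\|\na H\|_2\le Ct^{-1/2},\\
\|\na^2u\|_2+\|\na^2H\|_2+\|\na p\|_2+\||H||\na H|\|_2\le Ct^{-1},
\end{cases}
\end{equation}
where $C$ depends only on $\mu$, $\nu$, $\|\rho_0\|_\infty$ and $E_0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{LXZ} with two additions: \eqref{decay} includes $\na^2H$, and $C$ does not depend on $\|\na u_0\|_2$ or $\|\na H_0\|_2$. For $H=0$, time-weighted bounds with this dependence on the data appear in \cite{HSWZ2}. As usual, $p$ is determined for almost every $t$, up to a function of $t$.
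\end{remark}

\begin{remark}
The statement in \cite{LXZ} does not list $\|H_0\|_2$ among the quantities on which $N_1$ depends. The radius constructed there depends on it through the energy, as ours does, and the later statement in \cite{Zhong} lists it.
\end{remark}

Let us describe where the proof saves work. Like \cite{LXZ}, we start from the local theorem of \cite{local}. The argument of \cite{LXZ} continues with evolution estimates for $\na u$, $\na H$, $|H|^2$, the material derivative $\dot u=u_t+u\cdot\na u$, and $\na|\tilde H|^2$ for four linear combinations $\tilde H$ of the components of $H$. It then needs weighted estimates for $\rho$, $\na\rho$, $H$ and $\na H$, and a last energy estimate for $(u_t,H_t)$. We make three changes.

First, we estimate $\dot H$ together with $\dot u$. Ladyzhenskaya's inequality then handles all the coupling terms, and no equation for a quadratic expression in $H$ is needed.

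Second, we skip the $H^1$ estimate. Its usual role is to control the term produced by differentiating the time weight in the estimate for $\dot u$. An interpolation inequality at fixed time, \eqref{interp}, bounds that term by quantities already at hand.

Third, we use the fact that $u$ is bounded at positive times. This reduces the weighted estimates to a change of variables for $\rho$ and one elementary inequality for $H$.

Several ingredients are borrowed. Energy estimates for material derivatives go back to Hoff \cite{Hoff}, and the use of the div--curl structure of the pressure term to Desjardins \cite{Des}. The pressure correction in \eqref{idu} comes from \cite{LSZ}, and its simplification by $\tr(\na u)^3=0$ from \cite{HSWZ1}. The idea of controlling $u$ through $\int\rho\dot u=0$ and a moment of $\rho$ is in \cite{FLW,Wang}, where it rests on weighted Hardy space estimates. Lemma \ref{bounded} is an elementary version of it.

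Section 2 contains the local theorem and two inequalities. The a priori estimates are in Section 3, and Section 4 completes the proof.

\section{Preliminaries}

Apart from textbook facts, the only result that we quote is the local theorem. Put
\[
\psi(t)=\|\sqrt\rho u\|_2+\|\na u\|_2+\|\na H\|_2+\|H\bx^{a/2}\|_2+\|\rho\bx^a\|_{L^1\cap H^1\cap W^{1,q}} .
\]

\begin{lemma}[{\cite[Theorem 1.1 and Proposition 3.1]{local}}]\label{loc}
Assume \eqref{data}, $\int\rho_0=1$ and $\psi(0)\le M$. There is $T_0=T_0(\mu,\nu,a,q,M)>0$ such that \eqref{mhd}--\eqref{ic} has a strong solution satisfying \eqref{class} with $T=T_0$. Solutions in the class \eqref{class} are unique.
\end{lemma}

In \cite{local} the time $T_0$ also depends on the radius of a ball carrying a fixed fraction of the mass. Chebyshev's inequality bounds that radius in terms of $M$.

We shall often use Ladyzhenskaya's inequality
\begin{equation}\label{lady}
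\|f\|_4^2\le C\|f\|_2\|\na f\|_2,\qquad f\in H^1 .
\end{equation}
The next two inequalities are also known, and we include their short proofs. The first is a form of \cite[Theorem B.1]{Lions}.

\begin{lemma}\label{poin}
Let $\rho\ge0$, $\int\rho=1$ and $\|\rho\|_\infty+\int\rho|x|\le M$. If $2\le s<\infty$ and $\beta s>2$, then
\[
\|\bx^{-\beta}v\|_s\le C(M,\beta,s)\big(\|\sqrt\rho v\|_2+\|\na v\|_2\big),\qquad v\in H^1_{\rm loc}.
\]
\end{lemma}

\begin{proof}
For $k\ge1$ let $v_k$ be the mean of $v$ on $\Omega_k=B_{2^kM}$. The Poincar\'e--Sobolev inequality gives $\|v-v_k\|_{L^s(\Omega_k)}\le C2^{2k/s}\|\na v\|_2$, and hence $|v_{k+1}-v_k|\le C\|\na v\|_2$. Since $\Omega_1$ carries at least half of the mass, $|v_1|\le C\|\sqrt\rho v\|_2+C\|v-v_1\|_{L^2(\Omega_1)}$. Thus
\[
\|v\|_{L^s(\Omega_k)}\le Ck2^{2k/s}\big(\|\sqrt\rho v\|_2+\|\na v\|_2\big).
\]
Multiply by $2^{-k\beta}$ and sum over $k$.
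\end{proof}

The second is a form of Wente's inequality \cite{Wente}. The use of the Fourier transform for such estimates goes back to Tartar \cite{Tartar}. Our convention is $(\na v)_{ij}=\partial_jv^i$.

\begin{lemma}\label{wente}
Let $f\in H^1$, and let $w,v$ be vector fields with $\na w\in H^1$, $\dv w=0$ and $\na v\in L^2$. Then
\[
\Big|\int f\tr(\na w\na v)\Big|\le C\|\na f\|_2\|\na w\|_2\|\na v\|_2 .
\]
\end{lemma}

\begin{proof}
Let $b_1,b_2,b_3$ be the moduli of the Fourier transforms of $\na f,\na w,\na v$. Since $\hat w(\xi)\perp\xi$, we have, at nonzero frequencies,
\[
|(\hat w(\xi_2)\cdot\xi_3)(\xi_2\cdot\hat v(\xi_3))|\le|\xi_2\times\xi_3|\,|\hat w(\xi_2)|\,|\hat v(\xi_3)|.
\]
By Plancherel's theorem it therefore suffices to bound
\[
\iint_{\xi_1+\xi_2+\xi_3=0}\frac{|\xi_2\times\xi_3|}{|\xi_1||\xi_2||\xi_3|}\,b_1(\xi_1)b_2(\xi_2)b_3(\xi_3),
\]
where any two of the $\xi_i$ may serve as variables of integration. The kernel is symmetric in the three frequencies, so we may restrict to the region where $|\xi_1|$ is the largest. The kernel is at most $|\xi_1|^{-1}$, and by the Cauchy--Schwarz inequality this region contributes at most
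\[
\Big(\iint_{|\xi_2|\le|\xi_1|}\frac{b_1(\xi_1)^2}{|\xi_1|^2}\,d\xi_2d\xi_1\Big)^{1/2}
\Big(\iint b_2(\xi_2)^2b_3(\xi_3)^2\,d\xi_2d\xi_3\Big)^{1/2}=\sqrt\pi\,\|b_1\|_2\|b_2\|_2\|b_3\|_2 .\qedhere
\]
\end{proof}

\section{A Priori Estimates}

Throughout this section the data satisfy \eqref{mass}--\eqref{data}, and $(\rho,u,p,H)$ is a solution in the class \eqref{class} on some interval $[0,T]$. Statements at a fixed time hold for almost every $t$. Write $Df=\dot f=f_t+u\cdot\na f$ and
\[
U=(u,H),\qquad A=\na u,\qquad S=\mu A+H\otimes H,\qquad P=p+\tfrac12|H|^2 .
\]
With the divergence of a matrix taken row by row, the equations for $u$ and $H$ read
\begin{equation}\label{eqs}
\rho\dot u=\dv(S-PI),\qquad \dot H=\nu\Delta H+AH .
\end{equation}
Since $A$ is a trace-free $2\times2$ matrix, $A^2$ is a multiple of $I$ and $\tr A^3=0$. With $g=\tr A^2$, the product rule thus gives
\begin{equation}\label{alg}
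D\na v=\na\dot v-(\na v)A,\qquad \dv\dot u=g,\qquad \dot g=2\tr(A\na\dot u).
\end{equation}

By \eqref{class}, both $\na u$ and $u/(1+|x|)$ lie in $L^1(0,T;L^\infty)$. So $u$ has a bi-Lipschitz, measure preserving flow $\Phi_t$, and $\rho(\Phi_t(x),t)=\rho_0(x)$. In particular $\int\rho=1$ and $\|\rho\|_\infty=\|\rho_0\|_\infty$. Moreover, $\rho\bx^a$ is bounded, so Lemma \ref{poin} with $(\beta,s)=(a/2,4)$ gives $\sqrt\rho u\in L^\infty(0,T;L^4)$. It follows from \eqref{class} and \eqref{eqs} that
\begin{equation}\label{start}
\sqrt t\sqrt\rho\dot u,\ \sqrt t\dot H\in L^\infty(0,T;L^2).
\end{equation}

\subsection{Lower Order Estimates}

In this subsection $C$ depends only on $\mu$, $\nu$, $\|\rho_0\|_\infty$ and $E_0$. We first show that $u$ is bounded, which will also justify our integrations by parts.

\begin{lemma}\label{bounded}
After a function of $t$ is added to the pressure,
\begin{equation}\label{sup}
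\|u\|_\infty+\|P\|_2\le C\Big(\|\sqrt\rho u\|_2+\|H\|_2^2+\|H\cdot\na H\|_2+\Big(1+\int\rho|x|\Big)^{1/2}\|\sqrt\rho\dot u\|_2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{stokes}
-\mu\Delta u+\na P=f:=\dv(H\otimes H)-\rho\dot u\in L^1\cap L^2 .
\end{equation}
Since $|e^{-ix\cdot\xi}-1|\le2|x|^{1/2}|\xi|^{1/2}$, for $|\xi|\le1$ we get
\[
|\hat f(\xi)-\hat f(0)|\le Cm|\xi|^{1/2},\qquad m=\|H\|_2^2+\Big(\int\rho|x|\Big)^{1/2}\|\sqrt\rho\dot u\|_2 .
\]
Away from $\xi=0$, \eqref{stokes} and $\dv u=0$ give $\mu|\hat u|=|\xi|^{-3}|\xi\times\hat f|$ and $|\hat P|\le|\xi|^{-1}|\hat f|$. As $\na u\in L^2$, the function $|\xi|^{-2}\,\xi\times\hat f(0)$ is square integrable near the origin. This forces $\hat f(0)=0$. Consequently
\[
\||\xi|^{-2}\hat f\|_1+\||\xi|^{-1}\hat f\|_2\le C(m+\|f\|_2),
\]
and Fourier inversion yields constants $c,c'$ with $\|u-c\|_\infty+\|P-c'\|_2\le C(m+\|f\|_2)$. We normalize $c'=0$. Finally, $|c|=\|\sqrt\rho\,c\|_2\le\|\sqrt\rho u\|_2+\|u-c\|_\infty$.
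\end{proof}

Let $L^r_tL^s$ stand for the functions that lie in $L^r(\tau,T;L^s)$ for every $\tau>0$, and similarly for other spaces. From \eqref{class}, \eqref{alg}--\eqref{sup} and Lemma \ref{poin} we obtain
\begin{equation}\label{reg}
U\in L^\infty_tL^\infty,\qquad \na U,\,S,\,P\in L^\infty_tH^1,\qquad \na\dot U\in L^2_tL^2,\qquad \bx^{-a/2}\dot u\in L^2_tL^4 .
\end{equation}
The sizes of the norms in \eqref{start} and \eqref{reg} will not enter any estimate. If $\bx^{-a/2}v\in L^4$ and $\na v\in L^2$, then $\sqrt\rho v\in L^2$ because $\rho\bx^a\in L^2$, and
\begin{equation}\label{weak}
\int\rho\dot u\cdot v-\int P\dv v=-\int S:\na v .
\end{equation}
Indeed, if $v$ is bounded, test \eqref{eqs} with $\chi(x/r)v$, where $\chi\in C_0^\infty$ equals $1$ on $B_1$. The term containing $\na\chi$ is at most $\|\na\chi\|_2\|v\|_\infty\|S-PI\|_{L^2(|x|>r)}$, which tends to $0$ as $r\to\infty$. The general case follows by truncating the components of $v$.

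The estimates will be expressed through
\begin{align*}
Y&=\mu\|\na u\|_2^2+\nu\|\na H\|_2^2, & X&=\|\sqrt\rho\dot u\|_2^2+\|\dot H\|_2^2,\\
Z&=\mu\|\na\dot u\|_2^2+\nu\|\na\dot H\|_2^2, & W&=X+Y^2,\qquad R=\int Pg .
\end{align*}

\begin{lemma}\label{energy}
The bound \eqref{ball} holds, and
\begin{equation}\label{en}
\|\sqrt\rho u\|_2^2+\|H\|_2^2+2\int_0^tY\,ds=E_0,\qquad \int\rho|x|\le\int\rho_0|x|+t\sqrt{E_0}.
\end{equation}
\end{lemma}

\begin{proof}
For the energy identity, take $v=u$ in \eqref{weak} and test the equation for $H$ with $H$. The coupling terms cancel. The energy is continuous at $t=0$ because $H_t$ and $\sqrt\rho\dot u$ lie in $L^1(0,T;L^2)$. Next,
\[
\int\rho_0(x)|\Phi_t(x)-x|\le\int_0^t\|\rho u\|_1\,ds\le t\sqrt{E_0}.
\]
This gives the moment bound. It also shows that the particles displaced by more than $4T\sqrt{E_0}$ carry mass at most $1/4$, which with \eqref{mass} proves \eqref{ball}.
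\end{proof}

The next identities are what one obtains formally by applying $D$ to \eqref{eqs} and testing with $\dot u$ and $\dot H$. We derive them at the regularity that is available.

\begin{lemma}\label{ident}
Up to a null set of times, $\|\sqrt\rho\dot u\|_2^2-2R$ and $\|\dot H\|_2^2$ are locally absolutely continuous on $(0,T)$, and
\begin{align}
\frac12\frac d{dt}\big(\|\sqrt\rho\dot u\|_2^2-2R\big)&=-\int\dot S:\na\dot u+\int S:(\na\dot u\,A)-3\int P\tr(A\na\dot u),\label{idu}\\
\frac12\frac d{dt}\|\dot H\|_2^2&=-\nu\int D\na H:\na\dot H+\nu\int\na H:(\na\dot H\,A)+\int D(AH)\cdot\dot H .\label{idh}
\end{align}
\end{lemma}

\begin{proof}
For a matrix field $\Sigma\in H^1$ and a vector field $v$ with $\na v\in L^2$,
\begin{equation}\label{comm}
\int\dv\Sigma\cdot(u\cdot\na v)=\int(u\cdot\na\Sigma):\na v-\int\Sigma:(\na v\,A).
\end{equation}
For $\Sigma\in C_0^\infty$ and smooth $v$ this follows from two integrations by parts. It extends by density, since $u\in L^\infty$ and $A\in L^4$.

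For \eqref{idu} we use the standard device of symmetric time increments (see, for example, \cite{JW}). Let $\varphi^+=\varphi(t+h)$ and $\delta\varphi=\varphi^+-\varphi$. Subtract \eqref{weak} at time $t$ from \eqref{weak} at time $t+h$, both with $v=\dot u^++\dot u$. Since $\dv v=g^++g$, the result can be written as
\[
\delta\big(\|\sqrt\rho\dot u\|_2^2-2R\big)=-\int\delta S:\na(\dot u^++\dot u)-\int(P^++P)\,\delta g-\int\delta\rho\ \dot u^+\cdot\dot u .
\]
By \eqref{class} and \eqref{reg}, $S_t\in L^2_tL^2$, $g_t\in L^2_tL^{4/3}$ and $\bx^a\rho_t=-\bx^au\cdot\na\rho\in L^\infty_tL^2$. These are paired with $\na\dot u\in L^2_tL^2$, $P\in L^2_tL^4$ and $\bx^{-a}|\dot u|^2\in L^1_tL^2$, respectively. Hence the right-hand side divided by $h$ converges in $L^1_{\rm loc}(0,T)$, and
\[
\frac12\frac d{dt}\big(\|\sqrt\rho\dot u\|_2^2-2R\big)=-\int S_t:\na\dot u-\int Pg_t-\frac12\int\rho_t|\dot u|^2 .
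\]
By the mass equation, \eqref{eqs}, and \eqref{comm} with $\Sigma=S-PI$,
\begin{align*}
\frac12\int\rho_t|\dot u|^2&=\int\rho\dot u\cdot(u\cdot\na\dot u)\\
&=\int(u\cdot\na S):\na\dot u+\int P\,u\cdot\na g-\int S:(\na\dot u\,A)+\int P\tr(A\na\dot u).
\end{align*}
Together with the formula for $\dot g$ in \eqref{alg}, this proves \eqref{idu}.

Next, $\dot H\in L^2_tH^1$ and $\partial_t\dot H=\nu\Delta H_t+(AH)_t\in L^2_tH^{-1}$. The chain rule for such functions \cite[Chapter III, Lemma 1.2]{Temam} gives
\[
\frac12\frac d{dt}\|\dot H\|_2^2=-\nu\int\na H_t:\na\dot H+\int(AH)_t\cdot\dot H .
\]
To obtain \eqref{idh}, subtract
\[
0=\int\dot H\cdot(u\cdot\na\dot H)=\nu\int\Delta H\cdot(u\cdot\na\dot H)-\int\big(u\cdot\na(AH)\big)\cdot\dot H
\]
and use \eqref{comm} with $\Sigma=\na H$.
\end{proof}

We come to the main estimate.

\begin{lemma}\label{key}
The bounds \eqref{decay} hold on $(0,T)$, and
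\begin{equation}\label{keyest}
\sup_{0<t<T}t^2W+\int_0^Tt^2Z\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: bounds at a fixed time.} By \eqref{lady} and \eqref{en},
\[
\||H||\na U|\|_2^2\le\|H\|_4^2\|\na U\|_4^2\le CY\|\na^2U\|_2 .
\]
Since $\Delta u$ and $\na P$ are orthogonal in $L^2$, \eqref{eqs} gives $\|\na^2U\|_2^2+\|\na P\|_2^2\le CX+CY\|\na^2U\|_2$. Therefore
\begin{equation}\label{ell}
\|\na^2U\|_2^2+\|\na P\|_2^2\le CW,\qquad \||H||\na U|\|_2^2\le CYW^{1/2}\le CW .
\end{equation}
The function $G=|\na U|+|H|^2$ satisfies $\|G\|_2^2\le CY$ and, by \eqref{ell}, $\|\na G\|_2^2\le CW$. So \eqref{lady} gives
\begin{equation}\label{G}
\|G\|_4^4\le CYW,\qquad \int G|\dot H|^2\le\|G\|_2\|\dot H\|_4^2\le C(YWZ)^{1/2}.
\end{equation}
By Lemma \ref{wente} and \eqref{ell}, there is a constant $C_0$, with the same dependence as $C$, such that
\begin{equation}\label{press}
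|R|\le C_0YW^{1/2},\qquad \Big|\int P\tr(A\na\dot u)\Big|\le C_0(YWZ)^{1/2}.
\end{equation}
Now take $v=\dot u$ in \eqref{weak} and test the equation for $H$ with $\dot H$. By \eqref{ell} and \eqref{press},
\[
X=R-\int S:\na\dot u-\nu\int\na H:\na\dot H+\int AH\cdot\dot H\le C(YZ)^{1/2}+CYW^{1/2}+\frac X2 .
\]
Since also $Y^2\le YW^{1/2}$, we arrive at the interpolation inequality
\begin{equation}\label{interp}
W\le CY^{1/2}(Z+YW)^{1/2}.
\end{equation}

\emph{Step 2: a differential inequality.} By \eqref{alg},
\begin{gather*}
|D\na U-\na\dot U|\le CG^2,\qquad |\dot S-\mu\na\dot u|\le C(G^2+|H||\dot H|),\\
|D(AH)|\le G|\dot H|+(|\na\dot u|+G^2)|H| .
\end{gather*}
Add \eqref{idu} and \eqref{idh}. Using these bounds, $|H|^2\le G$ and Young's inequality, and then \eqref{G} and \eqref{press}, we find
\begin{equation}\label{dX}
\frac12(X-2R)'+Z\le\frac Z8+C\int\big(G^4+G|\dot H|^2\big)+3\Big|\int P\tr(A\na\dot u)\Big|\le\frac Z4+CYW .
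\end{equation}
Also $Y'=2\mu\int\na u:D\na u+2\nu\int\na H:D\na H$, so $|Y'|\le CY^{1/2}(Z+YW)^{1/2}$ by \eqref{G}. As $Y\le W^{1/2}$,
\begin{equation}\label{dY}
(Y^2)'\le C(YW)^{1/2}(Z+YW)^{1/2}.
\end{equation}
Define
\[
F=X-2R+(1+2C_0^2)Y^2 .
\]
By \eqref{press}, $2|R|\le W/2+2C_0^2Y^2$, so that $W/2\le F\le CW$. By \eqref{dX}, \eqref{dY} and Young's inequality,
\[
F'+Z\le CYF .
\]

\emph{Step 3: the time weight.} By \eqref{interp}, $2tF\le\frac12t^2(Z+YW)+CY$. Hence
\[
(1+t^2F)'+\frac12t^2Z\le CY(1+t^2F).
\]
We have $\int_0^TY\,dt\le E_0/2$ by \eqref{en}, and $t^2F\to0$ as $t\to0$ by \eqref{class} and \eqref{start}. Gronwall's inequality gives \eqref{keyest}. Finally, \eqref{decay} follows from \eqref{keyest}, \eqref{ell} and $|\na p|\le|\na P|+|H||\na H|$.
\end{proof}

\subsection{Higher Order Estimates}

It remains to bound the weighted norms in $\psi$, including those of $\na\rho$. This is needed only away from $t=0$.

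\begin{lemma}\label{weights}
Let $0<\tau<T\le T_1$ and $\psi(\tau)<\infty$. Then $\psi\le K$ on $[\tau,T]$, where $K$ depends only on $\tau$, $T_1$, $\psi(\tau)$, $\mu$, $\nu$, $a$, $q$ and the initial data.
\end{lemma}

\begin{proof}
We let $K$ change from line to line. By Lemmas \ref{energy} and \ref{key}, and then \eqref{sup},
\[
\|\sqrt\rho u\|_2+W+\|H\|_{H^2}+\int\rho|x|+\|u\|_\infty\le K\quad\text{on }[\tau,T],\qquad \int_\tau^TZ\,dt\le K .
\]
Thus the map $\Psi_t=\Phi_\tau\circ\Phi_t^{-1}$ moves each point by at most $K$. As $\na\log\bx$ is bounded,
\begin{equation}\label{transp}
K^{-1}\bx\le\bx\circ\Psi_t\le K\bx,\qquad\text{while}\qquad \rho(t)=\rho(\tau)\circ\Psi_t .
\end{equation}
In particular $\rho\le K\bx^{-a}$. Apply the $L^q$ boundedness of the Riesz transforms to \eqref{stokes}, and then Lemma \ref{poin} with $(\beta,s)=(a,q)$:
\[
\|\na u\|_\infty\le K\big(\|\na u\|_2+\|\na^2u\|_q\big)\le K\big(1+\|\bx^{-a}\dot u\|_q+\|H\|_{H^2}^2\big)\le K(1+Z^{1/2}).
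\]
Hence $\int_\tau^T\|\na u\|_\infty\,dt\le K$, and so $|\na\Psi_t|\le K$. Since $\Psi_t$ preserves measure, \eqref{transp} and the chain rule give $\|\rho\bx^a\|_{L^1\cap H^1\cap W^{1,q}}\le K$.

For the magnetic field, let $w=\min\{\bx^a,k\}$, so that $|\na w|\le Kw$ uniformly in $k$. Testing the equation for $H$ with $wH$ gives
\begin{align*}
\frac12\frac d{dt}\int w|H|^2&=\int\Big(\frac12|H|^2u\cdot\na w+wAH\cdot H-\nu H\cdot(\na H\,\na w)-\nu w|\na H|^2\Big)\\
&\le K(1+\|\na u\|_\infty)\int w|H|^2 .
\end{align*}
Integrating from $\tau$ and letting $k\to\infty$, we obtain $\|H\bx^{a/2}\|_2\le K$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $T^*$ be the supremum of the times $T$ for which \eqref{mhd}--\eqref{ic} has a solution in the class \eqref{class} on $[0,T]$. By Lemma \ref{loc}, $T^*>0$, and all these solutions are restrictions of a single one.

Suppose that $T^*<\infty$, and fix $\tau\in(0,T^*)$ with $\psi(\tau)<\infty$. Lemma \ref{weights} with $T_1=T^*$ gives $\psi\le K$ almost everywhere on $[\tau,T^*)$. Let $T_0$ be the time provided by Lemma \ref{loc} for $M=K$. Choose $t_0\in(\tau,T^*)$ with $\psi(t_0)\le K$ and $t_0+T_0>T^*$, and solve the problem with data $(\rho,u,H)(t_0)$ on $[t_0,t_0+T_0]$. By uniqueness, the new solution agrees with the old one on $[t_0,T^*)$. Take any $t_1\in(t_0,T^*)$. The old solution satisfies \eqref{class} on $[0,t_1]$. The new one has the required regularity on $[t_1,t_0+T_0]$, where its time weight $\sqrt{t-t_0}$ is bounded below. Together they form a solution in the class \eqref{class} on $[0,t_0+T_0]$, contrary to the definition of $T^*$.

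Thus $T^*=\infty$, and the solution is unique and satisfies \eqref{class} for every $T$. Lemma \ref{energy} gives \eqref{ball}. Lemma \ref{key}, whose constant is independent of $T$, gives \eqref{decay} for almost every $t>0$. By \eqref{class}, $\na u$, $H$ and $\na H$ are continuous from $(0,\infty)$ to $L^2$, so the bounds on $u$ and $H$ extend to every $t>0$ by lower semicontinuity. \hfill$\Box$

\end{document}
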